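\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{The sharp slope condition for water waves with viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the slope of the interface decides the well-posedness of the Dias, Dyachenko \& Zakharov system for periodic gravity waves with viscosity. For every viscosity, the problem is locally well posed when the initial interface is Lipschitz with slope less than one and the initial potential lies in $\VMO$. No smallness is needed. The solution is global if the amplitude and the $\BMO$ norm of the potential are small compared with the viscosity. The slope one is optimal: if a smooth interface is steeper somewhere, then a generic smooth potential admits no solution with bounded velocity. Finally, smooth solutions can reach slope one in finite time.
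\end{abstract}
{\small\tableofcontents}

\section{Introduction}
In a slightly viscous water wave, the vorticity is confined to a thin layer below the surface. Dias, Dyachenko \& Zakharov \cite{DDZ} therefore proposed to keep the flow potential and to place the dissipation in the two boundary conditions. In deep water, without surface tension and in dimensionless variables, their system is
\begin{equation}\label{DDZ}\tag{DDZ}
\left\{\begin{aligned}
&\Delta\Phi=0&&\text{in }\Omega(t)=\{y<h(x,t)\},\\
&\nabla\Phi\to0&&\text{as }y\to-\infty,\\
&\Phi_t+\tfrac12|\nabla\Phi|^2+h=-\alpha\Phi_{yy}&&\text{on }\Gamma(t)=\{y=h(x,t)\},\\
&h_t=\Phi_y-h_x\Phi_x+\alpha h_{xx}&&\text{on }\Gamma(t).
\end{aligned}\right.
\end{equation}
Here $x\in\T=\mathbb R/2\pi\mathbb Z$, and $\alpha>0$ measures the viscosity. We write $\xi(x,t)=\Phi(x,h(x,t),t)$. The initial data are $(h_0,\xi_0)$, and $h_0$ always has zero mean. The steepness parameter $\varepsilon$ of \cite{GS} has been absorbed by taking $(\varepsilon h,\varepsilon\Phi)$ as unknowns, so that $h_x$ is the physical slope.

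Much of the rigorous work on \eqref{DDZ} concerns weakly nonlinear truncations \cite{ABN,GS19,GS21}. For the full system with surface tension, Ngom \& Nicholls \cite{NN} constructed small global solutions. A note of Bae \cite{Bae} treats small Sobolev data for a related viscous potential model. The work closest to ours is that of Granero-Belinch\'on \& Scrobogna \cite{GS}, who proved two theorems on \eqref{DDZ}. The first gives local solutions for data in $H^3\times H^3$ that are small in $H^2\times H^2$. The second gives global, decaying, analytic solutions when $\alpha>2$ and the data are small in $\mathbb A^1\times\mathbb A^1$, where $\mathbb A^1\subset C^1$ is a Wiener space. We know of no earlier result for large data.

We remove the smallness from the first theorem and the restriction on $\alpha$ from the second, we lower the regularity in both, and we identify the exact obstruction to well-posedness.

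A \emph{solution on $(0,T]$} is a pair $(h,\Phi)$ that solves \eqref{DDZ}, is smooth up to the interface for $t>0$, and has $h_x$ bounded. As $t\to0$, we require that $h(t)\to h_0$ uniformly, and that $\Phi(t)$ tends to the harmonic extension of $\xi_0$ locally uniformly in $\Omega(0)$. Uniqueness is stated with a scale-invariant norm $\tn{\cdot}_t$ on $\T\times(0,t]$, defined in Appendix \ref{app:spaces}. This norm is $O(\sqrt t)$ for functions bounded in $H^2(\T)$.

\begin{theorem}\label{thm1}
Let $\alpha>0$, let $h_0$ be Lipschitz with $\|h_0'\|_{L^\infty}<1$, and let $\xi_0\in\VMO(\T)$. Then \eqref{DDZ} has a solution on some interval $(0,T]$, with $\sup|h_x|<1$. It is the only solution such that $\tn{\nabla\Phi|_\Gamma}_t\to0$ as $t\to0$. Moreover:
\begin{enumerate}
\item[(i)] Let $(h_0^n,\xi_0^n)$ be data of the same kind, with $\sup_n\|(h_0^n)'\|_{L^\infty}<1$. If $h^n_0\to h_0$ uniformly and $\xi_0^n\to\xi_0$ in $\BMO\cap L^1$, then the solutions exist on a common interval. On it, $(h^n,\xi^n)\to(h,\xi)$ with all derivatives, locally uniformly in $t>0$.
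\item[(ii)] If the data are smooth, the solution is smooth up to $t=0$. If $h_0,\xi_0\in H^{m+1}$ for an integer $m\ge2$, then $h,\xi\in C([0,T];H^{m+1})\cap L^2(0,T;H^{m+2})$ for small $T$.
\item[(iii)] For $t>0$, the functions $h(t)$ and $\xi(t)$ are real analytic.
\end{enumerate}
\end{theorem}

The space $\VMO$ contains all continuous functions. It also contains $H^{1/2}$, so every flow with finite kinetic energy is allowed. Apart from the gravity term, \eqref{DDZ} is invariant under
\[
h\mapsto\lambda^{-1}h(\lambda x,\lambda^2t),\qquad\xi\mapsto\xi(\lambda x,\lambda^2t).
\]
Thus the assumptions on both $h_0$ and $\xi_0$ are critical. The second result is global.

\begin{theorem}\label{thm2}
For every $L\in(0,1)$ and $\alpha_0>0$ there is $\delta>0$ with the following property. If $\alpha\ge\alpha_0$,
\begin{equation}\label{small}
\|h_0'\|_{L^\infty}\le L\qquad\text{and}\qquad\frac{\|\xi_0\|_{\BMO}}{\alpha}+\frac{\|h_0\|_{L^\infty}}{\alpha^2}\le\delta,
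\end{equation}
then \eqref{DDZ} has a solution on $(0,\infty)$ with $|h_x|\le(1+L)/2$. For every $m$,
\[
\|h(t)\|_{H^m}+\|\xi_x(t)\|_{H^m}\le C(m,L,\alpha_0,\alpha)\,e^{-\alpha t},\qquad t\ge1.
\]
The solution is analytic in $x$ for $t>0$. For each $\mu<\alpha$, the functions $h(t)$ and $\xi(t)$ extend holomorphically to $|\Im x|<\mu t$ when $t$ is large. The solution is unique in the class of Proposition \ref{prop:local}, and it is that of Theorem \ref{thm1} if $\xi_0\in\VMO$.
\end{theorem}

So small data give global solutions for every $\alpha>0$. Also, every datum with slope less than one and $\xi_0\in\BMO$ gives a global solution once $\alpha$ is large enough. The rate $e^{-\alpha t}$ is that of the linearized problem. The third result shows that the slope condition cannot be weakened, and that the flow does not preserve it.

\begin{theorem}\label{thm3}
Let $\alpha>0$.
\begin{enumerate}
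\item[(i)] Let $h_0\in C^\infty(\T)$ with $\|h_0'\|_{L^\infty}>1$. If $(h_0,\xi_0)$ has a solution with bounded velocity $\nabla\Phi$ on some interval $(0,T]$, then $\xi_0$ is smooth on $\{|h_0'|>1\}$. Furthermore, the smooth $\xi_0$ for which such a solution exists form a meagre subset of $C^\infty(\T)$.
\item[(ii)] There are smooth data with $\|h_0'\|_{L^\infty}<1$, and a time $T^*<\infty$, such that $(h,\xi)$ stays bounded in $H^6$ on $[0,T^*)$ and $\|h_x(t)\|_{L^\infty}\to1$ as $t\to T^*$.
\end{enumerate}
\end{theorem}

An interface with maximal slope one is a limit of steeper ones. Theorems \ref{thm1} and \ref{thm3} therefore give the following.

\begin{cor}
Let $(h_0,\xi_0)$ be smooth. All data in some $C^\infty$ neighbourhood of $(h_0,\xi_0)$ have a local solution that is smooth up to $t=0$ if and only if $\|h_0'\|_{L^\infty}<1$.
\end{cor}

We do not decide which individual data with maximal slope exactly one have a solution, nor whether the solutions in (ii) continue beyond $T^*$. Part (i) makes no claim about solutions with unbounded velocity.

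The proofs rest on one observation. The complex potential solves a forced heat equation in the complex variable $z=x+iy$ \emph{throughout the fluid}. The kernel $e^{-z^2/4t}$ decays exactly in the directions of slope less than one. This gives a Duhamel formula in which the interface enters only as a contour of integration and through the forcing, so the quasilinear cross-diffusion behind the smallness assumption of \cite{GS} disappears. Where the slope exceeds one, the same equation is parabolic backwards in time.

Several of the tools are borrowed. Convolution along Lipschitz curves goes back to Coifman \& Meyer \cite{CM}, and the angle $\pi/4$ is familiar from the control of the heat equation \cite{MRR}. Our norms adapt those of Koch \& Tataru \cite{KT} and Koch \& Lamm \cite{KL}. The splitting of the Duhamel term is modelled on Auscher \& Frey \cite{AF}. The weight in the energy estimate is a gauge as in \cite{HO}, and analyticity comes from Angenent's parameter trick \cite{An}. Theorem \ref{thm3} follows strategies known for vortex sheets \cite{Le} and for the Muskat problem \cite{CCFGL}.

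\subsection{Notation}
All functions are $2\pi$-periodic in $x$, and convolutions are taken on $\mathbb R$. For a Lipschitz function $h$ we put $\Omega_h=\{x+iy:y<h(x)\}$ and $Z_h(x)=x+ih(x)$. The \emph{depth} of $x+iy$ is $h(x)-y$.

We denote by $\cO(\Omega_h)$ the periodic holomorphic functions on $\Omega_h$ that stay bounded as $y\to-\infty$. For $y<\min h$ they have an expansion $\sum_{n\ge0}c_ne^{-inz}$. For a real function $q$, we let $\K_hq\in\cO(\Omega_h)$ be the function with $\Im c_0=0$ whose real part is the harmonic extension of $q$.

Given $L\in(0,1)$, we set $L_1=(1+L)/2$. The constants in $\lesssim$ depend only on $L$. We write $\cC^r=L^\infty_tC^r_x$, and $[\,\cdot\,]_{1/2}$ for the H\"older seminorm of order $1/2$. The letter $\cP$ denotes an increasing function. Appendix \ref{app:spaces} defines the spaces $X$ and $Y$, the majorants $u^*$ and $u^\sharp$, and the kernels $k_r$. Appendix \ref{app:ell} lists the classical estimates (E1)--(E3) and (P).

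\section{The holomorphic formulation of the damped water waves system}
\subsection{The complex potential}
From now on we use $\alpha t$ as the time and $\Phi/\alpha$ as the potential. The viscosity becomes $1$, and the term $h$ in Bernoulli's law becomes $gh$, with $g=\alpha^{-2}$.

Let $F(t)=\K_{h(t)}\xi(t)$ and $W=F'=\Phi_x-i\Phi_y$. With $Z=x+ih(x,t)$, let $w=W\circ Z$. Since $\Phi_{yy}=-\Re F''$, Bernoulli's law says that $F_t-F''\in\cO(\Omega(t))$ has real part $-\frac12|w|^2-gh$ on $\Gamma(t)$. Its constant term is real. Hence \eqref{DDZ} is equivalent to
\begin{align}
h_t&=h_{xx}-\Im(Z_xw),\label{eqh}\\
F_t&=F''-K\quad\text{in }\Omega(t),\qquad K=\K_{h(t)}q,\qquad q=\tfrac12|w|^2+gh.\label{eqF}
\end{align}

\subsection{The problem on the interface}
Put $f=F\circ Z$, $\kappa=K\circ Z$, $p=h_x$, $D=Z_x^{-1}\partial_x$ and $a=Z_x^{-2}$. Then $w=Df$, and \eqref{eqF} gives $f_t-ih_tDf=D^2f-\kappa$. In other words,
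\begin{equation}\label{trace}
\begin{aligned}
h_t-h_{xx}&=-\Im f_x,\\
f_t-af_{xx}&=iw\big((1-a)h_{xx}-\Im f_x\big)-\kappa,
\end{aligned}
\qquad\text{where}\quad\Re a=\frac{1-p^2}{(1+p^2)^2}.
\end{equation}
The mean of $h$ is conserved. The principal part is local and triangular, and the second equation changes type at $|p|=1$.

\begin{lemma}\label{lem:reg}
Consider a classical solution of \eqref{eqh}--\eqref{eqF} on $(0,T]$ with $|h|+|p|+|w|+g\le N$.
\begin{enumerate}
\item[(a)] If $|p|\le L_1$, the solution is smooth. For $t\ge t_0>0$, each $x$-derivative of $h$ and $w$ is bounded in terms of $N$, $L$ and $t_0$.
\item[(b)] If, in addition, the data are smooth, the solution is smooth up to $t=0$.
\item[(c)] Suppose instead that $h_0$ is smooth and $|h_0'|>1$ on a closed interval $I$. Let $I'$ be a closed interval in the interior of $I$. Then each $x$-derivative of $f_x$ is bounded on $I'\times(0,T')$. The time $T'>0$ and the bounds depend only on $N,T,h_0,I,I'$.
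\end{enumerate}
\end{lemma}

\begin{proof}
By the maximum principle, $|W|\le N$. So if the solution attains initial data, then $F(0)$ is Lipschitz and $f(t)\to f(0)$ uniformly. The constant term of $F$ satisfies $|c_0'(t)|\le\|q(t)\|_{L^\infty}$. After subtracting a constant, $f$ is therefore bounded on time intervals of length one.

The right side of \eqref{eqh} is bounded. By (P), $h_{xx}\in L^8$, and $p$ is H\"older continuous in $(x,t)$, with exponent $1/2$ in $x$. In cases (b) and (c) this holds up to $t=0$. By (E2), $\kappa\in L^\infty_tL^8_x$. Thus the right side of the equation for $f$ lies in $L^8$.

In cases (a) and (b) we have $\Re a\ge c>0$. In case (c), the H\"older bound for $p$ gives $\Re a\le-c$ on $I\times[0,2T']$ for a suitable $T'$. There the equation for $f$ is parabolic in reversed time, and $t=0$ is its final time. Its interior estimates hold up to $t=0$ with no information on $f(0)$. In every case, (P) gives $w\in\cC^{1/2}$ on a smaller cylinder.

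Suppose that $h\in\cC^{r+1}$ and $w\in\cC^r$ on a cylinder, where $r\in\{\frac12,\frac32,\dots\}$. On slightly smaller cylinders we obtain in turn $h\in\cC^{r+2}$ by (P), $\kappa\in\cC^r$ by (E2), and $f\in\cC^{r+2}$ by (P). Thus $w\in\cC^{r+1}$. We iterate, shrinking the cylinders by summable amounts. In cases (a) and (b), regularity in time follows from \eqref{trace} and (E2).
\end{proof}

\subsection{The heat semigroup}
For $G=\sum c_ne^{-inz}\in\cO(\Omega_h)$ and $\tau>0$, define the entire function
\[
S(\tau)G=\sum_{n\ge0}c_ne^{-n^2\tau}e^{-inz}.
\]
This definition does not involve $h$. Let $\gamma_\tau(x)=\tau^{-1/2}\exp(-(1-L_1^2)x^2/8\tau)$.

\begin{lemma}\label{lem:heat}
Let $\|h'\|_{L^\infty}\le L_1$, $G\in\cO(\Omega_h)$ and $A,b>0$. If $z=x+iy$ satisfies $|y-h(x)+b|\le A\sqrt\tau$, then
\[
|\partial_z^jS(\tau)G(z)|\le C(A,L)\,\tau^{-j/2}\big(\gamma_\tau*|G(Z_h-ib)|\big)(x),\qquad j=0,1,2.
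\]
At points of depth $b$ we also have $|S(\tau)G-G|\lesssim\sqrt\tau\,\|G'(Z_h-ib)\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Integrating term by term over a deep horizontal line gives
\[
S(\tau)G(z)=\frac1{\sqrt{4\pi\tau}}\int e^{-(z-\zeta)^2/4\tau}G(\zeta)\,d\zeta.
\]
By Cauchy's theorem, the line can be moved to the curve $\zeta=Z_h(x')-ib$. On this curve $|\Im(z-\zeta)|\le L_1|x-x'|+A\sqrt\tau$, so
\[
\Re(z-\zeta)^2\ge\tfrac34(1-L_1^2)|x-x'|^2-C(A,L)\tau.
\]
The first claim follows by differentiating under the integral. The second follows because the kernel has integral one.
\end{proof}

\section{Proof of Theorem \ref{thm1}: Local well-posedness in critical spaces}
We fix $h_0$ with $\|h_0'\|_{L^\infty}\le L$, write $Z_0=Z_{h_0}$, and take $T\le1$. We shall solve \eqref{eqh} together with
\begin{equation}\label{mild}
W(t)=S(t)(\K_{h_0}\xi_0)'-V(t),\qquad V(t)=\int_0^tS(t-s)K'(s)\,ds.
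\end{equation}
We call $h$ \emph{admissible} if
\[
h(0)=h_0,\qquad|h_x|\le L_1,\qquad|h(x,t)-h(x,s)|\le2|t-s|^{1/2}.
\]
For such an $h$, define
\begin{align*}
Q(x,t)&=\{x'+iy:\ |x'-x|\le\sqrt t,\ \ 0\le h(x',t)-y\le4\sqrt t\},\\
B(x,t)&=\{z:\ |z-Z_0(x)|\le9\sqrt t\}.
\end{align*}
If $G(t)$ is holomorphic in $\Omega(t)$, we set
\[
G^*(x,t)=\sup_{Q(x,t)}|G|,\qquad G^\sharp(x,t)=\sup_{Q(x,t)}\big(|G|+\sqrt t\,|G'|\big)+t^{3/4}[G']_{1/2,Q(x,t)}.
\]
The disc $B(x,t)$ contains the $\sqrt t$-neighbourhood of $Q(x,t)$. For entire $G$, Cauchy's estimates thus give
\begin{equation}\label{cauchy}
G^\sharp(x,t)\lesssim\sup_{B(x,t)}|G|.
\end{equation}

\subsection{Estimates for the interface}
\begin{lemma}\label{lem:h}
Let $w$ be continuous on $\T\times(0,T]$, with $\theta=\sup\sqrt t\,|w|\le(1-L)/6$. Then \eqref{eqh} has a unique mild solution with data $h_0$ and bounded $h_x$. This solution is admissible, and $v=h-e^{t\partial_x^2}h_0$ satisfies
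\[
|v|\le3\theta\sqrt t,\qquad|v_x|\le3\theta,\qquad t^{1/4}[v_x(t)]_{1/2}\lesssim\theta.
\]
For two such functions $w_1,w_2$, the solutions satisfy $|h_1-h_2|\lesssim\sqrt t\,\sup_{x,s}\sqrt s\,|w_1-w_2|$.
\end{lemma}

\begin{proof}
The equation for $p=h_x$ is
\[
p(t)=e^{t\partial_x^2}h_0'-\int_0^t\partial_xe^{(t-s)\partial_x^2}\Im\big((1+ip)w\big)\,ds.
\]
The operator $\partial_xe^{\tau\partial_x^2}$ has norm at most $(\pi\tau)^{-1/2}$ on $L^\infty$, and $\int_0^t(t-s)^{-1/2}s^{-1/2}ds=\pi$. So the right side is an affine map of $p$ with Lipschitz constant at most $\sqrt\pi\,\theta<1/3$. It preserves $\{|p|\le L_1\}$, because $L+\sqrt{2\pi}\,\theta\le L_1$. This gives existence, uniqueness, the bound for $v_x$, and Lipschitz dependence of $p$ on $w$.

The source in \eqref{eqh} is at most $\sqrt2\,\theta s^{-1/2}$. Integrating the source, or the difference of two sources, gives the bounds for $v$ and $h_1-h_2$. In the same way, $|h(t)-h(s)|\le(2/\sqrt\pi+3\theta)|t-s|^{1/2}$, so $h$ is admissible. The H\"older bound follows from $\int_0^t(t-s)^{-3/4}s^{-1/2}ds\lesssim t^{-1/4}$.
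\end{proof}

In particular,
\begin{equation}\label{hbounds}
t^{1/4}[h_x(t)]_{1/2}\lesssim1,\qquad h^\sharp\lesssim\|h_0\|_{L^\infty}+\theta.
\end{equation}

\subsection{Estimates for the free evolution}
\begin{lemma}\label{lem:free}
For $\xi\in\BMO$, let $G=(\K_{h_0}\xi)'$ and $M[\xi](x,t)=\sup_{B(x,t)}|S(t)G|$. Then
\[
\|M[\xi]\|_{X_T}\lesssim\min\big\{\|\xi\|_{\BMO},\ T^{3/10}\|\xi'\|_{L^\infty},\ T^{1/2}\sup|G|\big\}.
\]
\end{lemma}

\begin{proof}
Let $u(x,t)=|G(Z_0(x)-i\sqrt t)|$. Lemma \ref{lem:heat} with $b=\sqrt t$ gives $M[\xi]\lesssim k_{\sqrt t}*u(t)$. By Lemma \ref{lem:shift}, it suffices to bound $\|u\|_{X_T}$. The first bound is (E1) with $d=\sqrt t$, and the third is immediate.

For the second, periodicity gives $|\xi(x')-\xi(x)|\lesssim\|\xi'\|_{L^\infty}|x'-x|^{3/5}$. The barrier \eqref{barrier} then gives
\[
|\Re\K_{h_0}\xi(z)-\xi(x)|\lesssim\|\xi'\|_{L^\infty}|z-Z_0(x)|^{3/5}.
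\]
By the interior gradient estimate, $u\lesssim t^{-1/5}\|\xi'\|_{L^\infty}$.
\end{proof}

\subsection{Estimates for the Duhamel term}
\begin{prop}\label{prop:duh}
Let $h$ be admissible, let $q$ be real and continuous on $\T\times(0,T]$ with $q^*\in Y_T$, and let $K(s)=\K_{h(s)}q(s)$. Then the integral $V$ in \eqref{mild} converges on $\overline{\Omega(t)}$, and
\begin{equation}\label{low}
\|V^*\|_{X_T}\lesssim\|q^*\|_{Y_T}.
\end{equation}
If also $t^{1/4}[h_x(t)]_{1/2}\lesssim1$, then
\begin{equation}\label{high}
\|V^\sharp\|_{X_T}\lesssim\|q^\sharp\|_{Y_T}.
\end{equation}
Finally, let $\Omega^d$ be the set of points of depth at least $d$ in $\Omega_{h_0}$. For $6\sqrt t\le d$,
\begin{equation}\label{L1}
\int_0^t\sup_{\Omega^d}|K(s)|\,ds\le C_d\|q^*\|_{Y_t}.
\end{equation}
\end{prop}

\begin{proof}
Let $\nu(\cdot,s)=k_{\sqrt s}*q^*(s)$. By Lemma \ref{lem:shift}, $\|\nu\|_Y\lesssim\|q^*\|_Y$. By \eqref{kernel}, translations and Gaussian averages at scales $O(\sqrt s)$ increase $\nu(\cdot,s)$ by at most a constant factor.

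Put $\tilde K(s,z)=K(s,z-3i\sqrt s)$. The point $Z_0(x)-3i\sqrt s$ has depth between $\sqrt s$ and $5\sqrt s$ in $\Omega(s)$. So $\tilde K(s)$ is holomorphic near the closure of the fixed domain $\Omega_{h_0}$. Set $H=\int_0^T\tilde K(s)\,ds$. We split $V=I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=S(t)H',&I_2&=-\int_{t/2}^TS(t)\tilde K'(s)\,ds,\\
I_3&=\int_0^{t/2}\big(S(t-s)K'(s)-S(t)\tilde K'(s)\big)\,ds,&I_4&=\int_{t/2}^tS(t-s)K'(s)\,ds.
\end{align*}
By \eqref{cauchy}, it suffices to estimate the first three terms on $B(x,t)$.

\medskip\noindent\textbf{Step 1: the term $I_1$.}
Let $u(x,s)=\Re\tilde K(s,Z_0(x))$. Lemma \ref{lem:hm} gives
\[
|u|\lesssim\nu,\qquad|u_x|\lesssim s^{-1/2}\nu\le s^{-3/2}\|\nu\|_Y.
\]
Let $\psi=\int_0^Tu\,ds$, and consider an interval of length $2r$. The times $s<r^2$ contribute to $\psi$ a function whose absolute value has mean $\lesssim\|\nu\|_Y$ on this interval. The times $s>r^2$ contribute a function with Lipschitz constant $\lesssim r^{-1}\|\nu\|_Y$. Hence $\|\psi\|_{\BMO}\lesssim\|\nu\|_Y$.

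The same argument applies to $\int_0^T\nu\,ds$, whose mean over $\T$ is $\lesssim\|\nu\|_Y$. Let $\omega$ be the harmonic measure of $\Omega_{h_0}$ seen from $-i\infty$. The John--Nirenberg inequality and (E1) give
\[
\int_0^T\!\!\int_\T|u|\,d\omega\,ds\lesssim\Big\|\int_0^T\nu\,ds\Big\|_{L^2(\T)}\lesssim\|q^*\|_{Y_T}.
\]
Now $\tilde K(s)=\K_{h_0}u(s)$, so Harnack's inequality gives $\sup_{\Omega^{d/2}}|\tilde K(s)|\le C_d\int|u(s)|\,d\omega$. Taking $T=t$ proves \eqref{L1}. It also follows that the integral $H$ converges locally uniformly in $\Omega_{h_0}$, and that $H=\K_{h_0}\psi$. By Lemma \ref{lem:free}, $\|I_1^\sharp\|_{X_T}\lesssim\|q^*\|_Y$.

\medskip\noindent\textbf{Step 2: the term $I_2$.}
For $s\ge t/2$, Lemma \ref{lem:hm} gives $|\tilde K'(s,Z_0-i\sqrt t)|\lesssim s^{-1/2}\nu(\cdot,s)$. By Lemma \ref{lem:heat},
\[
\sup_{B(x,t)}|I_2|\lesssim\int_{t/2}^Ts^{-1/2}\nu(x,s)\,ds=\sqrt t\int_{1/2}^\infty\sigma^{-1/2}\nu(x,\sigma t)\,d\sigma.
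\]
By \eqref{XY} and Lemma \ref{lem:shift}, the $X$ norm of the right side is $\lesssim\|\nu\|_Y\int_{1/2}^\infty\sigma^{-3/2}\log(2+\sigma)\,d\sigma$.

\medskip\noindent\textbf{Step 3: the term $I_3$.}
Let $s\le t/2\le\tau\le t$ and $|z-Z_0(x)|\le12\sqrt t$. Lemmas \ref{lem:heat} and \ref{lem:hm}, applied in $\Omega(s)$ with $b=\sqrt t$ and $r=\sqrt s$, give
\[
|\partial_z^jS(\tau)K'(s)(z)|\lesssim t^{-(1+j)/2}(t/s)^{1/5}\big(k_{\sqrt t}*q^*(s)\big)(x).
\]
The integrand of $I_3$ is the difference between the values of $S(\tau)K'(s)(z)$ at $(t-s,z)$ and at $(t,z-3i\sqrt s)$. Since $\partial_\tau S=\partial_z^2S$, the mean value theorem gains a factor $(s/t)^{1/2}$. Hence
\[
\sup_{B(x,t)}|I_3|\lesssim\sqrt t\int_0^{1/2}\sigma^{3/10}\big(k_{\sqrt t}*q^*(\sigma t)\big)(x)\,d\sigma.
\]
The $X$ norm of the right side is $\lesssim\|q^*\|_Y\int_0^{1/2}\sigma^{-7/10}d\sigma$.

\medskip\noindent\textbf{Step 4: the term $I_4$.}
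Let $t/2<s<t$, $\tau=t-s$ and $z=x'+iy\in Q(x,t)$. Choose $b=\sqrt\tau+(h(x',s)-y)_+$. Admissibility gives $\sqrt\tau\le b\le7\sqrt t$ and $|y-h(x',s)+b|\le3\sqrt\tau$. At depth $b$ in $\Omega(s)$, Lemma \ref{lem:hm} gives $|K'(s)|\lesssim\tau^{-1/2}\nu(\cdot,s)$. By Lemma \ref{lem:heat},
\[
I_4^*(x,t)\lesssim\sqrt t\int_{1/2}^1(1-\sigma)^{-1/2}\nu(x,\sigma t)\,d\sigma.
\]
This completes the proof of \eqref{low}.

For \eqref{high}, let $\nu_1(\cdot,s)=k_{\sqrt s}*q^\sharp(s)$, so that $q^\sharp\lesssim\nu_1$ by \eqref{self}. We apply (E2) with $r=3/2$ at scale $\sqrt s$, bounding $\Re K$ by Lemma \ref{lem:hm}. This gives $|K'(s)|\lesssim t^{-1/2}\nu_1(\cdot,s)$ at all depths up to $7\sqrt t$. Hence
\[
|\partial_z^jS(\tau)K'(s)|\lesssim\tau^{-j/2}t^{-1/2}\nu_1(x,s)\quad\text{on }Q(x,t),\qquad j=0,1,2.
\]
Any two points of $Q(x,t)$ are joined within it by a path of length comparable to their distance. Interpolating between $j=1$ and $j=2$, we obtain
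\[
I_4^\sharp(x,t)\lesssim\sqrt t\int_{1/2}^1(1-\sigma)^{-3/4}\nu_1(x,\sigma t)\,d\sigma,
\]
and \eqref{high} follows.
\end{proof}

\subsection{Existence and uniqueness}
\begin{prop}\label{prop:local}
There are $\eta,C_0>0$, depending only on $L$, with the following property. Suppose that $\xi_0\in\BMO$, $T\le1$, $gT\le\eta$ and
\[
\lambda_T:=\|M[\xi_0]\|_{X_T}+gT\|h_0\|_{L^\infty}\le\frac{\eta}{2C_0}.
\]
Then there is exactly one solution on $(0,T]$ with $\tn w_T\le\eta$. Its interface is given by Lemma \ref{lem:h}, and
\begin{equation}\label{bound}
\tn w_t+\|q^\sharp\|_{Y_t}\le2C_0\lambda_t,\qquad0<t\le T.
\end{equation}
\end{prop}

\begin{proof}
Let $2C_0\lambda_T\le\epsilon\le\eta\le(1-L)/6$. Let $\mathcal B_\epsilon$ be the set of continuous $w$ on $\T\times(0,T]$ with $\tn w_T\le\epsilon$. We give it the weaker distance $\|(w_1-w_2)^*\|_{X_T}$. It is complete, by the lower semicontinuity of H\"older norms and Fatou's lemma.

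Given $w\in\mathcal B_\epsilon$, define $h$ by Lemma \ref{lem:h}, then $q$ and $K$ as in \eqref{eqF}, and then $W$ by \eqref{mild}. Put $\mathcal Tw=W\circ Z$.

\medskip\noindent\textbf{Step 1: the ball is preserved.}
By \eqref{hbounds}, we have $q^\sharp\lesssim(w^\sharp)^2+g(\|h_0\|_{L^\infty}+\epsilon)$ and $(\mathcal Tw)^\sharp\lesssim W^\sharp$. Hence \eqref{cauchy} and \eqref{high} give
\begin{equation}\label{selfmap}
\tn{\mathcal Tw}_T+\|W^\sharp\|_{X_T}+\|q^\sharp\|_{Y_T}\le C_0(\lambda_T+\epsilon^2+gT\epsilon)\le\epsilon.
\end{equation}
The first inequality defines $C_0$, and the second holds if $4C_0\eta\le1$.

For $t>0$, the functions $K$, $W$ and $W'$ are continuous in $(t,z)$ up to the interface. For $K$ this follows from the bound on $K'$ in Step 4 above and the maximum principle. For $W$ and $W'$ it follows by dominated convergence, using \eqref{L1} near $s=0$ and Step 4 near $s=t$. So $\mathcal Tw\in\mathcal B_\epsilon$.

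\medskip\noindent\textbf{Step 2: contraction.}
Let $w_1,w_2\in\mathcal B_\epsilon$ be at distance $\beta$. Then $|h_1-h_2|\lesssim\beta\sqrt t$. We compare the two flows on their common domain, whose boundary $h_-=\min(h_1,h_2)$ is admissible. There $K_1-K_2=\K_{h_-}q_-$, where $q_-=\Re(K_1-K_2)\circ Z_{h_-}$.

We integrate $K_j'$ along the vertical segment from $Z_{h_-}$ to $Z_{h_j}$, using the bound in Step 4 above. This gives
\[
q_-^*\lesssim(w_1^*+w_2^*)(w_1-w_2)^*+g\beta+\beta\,k_{\sqrt t}*(q_1^\sharp+q_2^\sharp).
\]
So $\|q_-^*\|_{Y_T}\lesssim\eta\beta$. Since $S$ does not depend on the domain, $W_2-W_1$ is the Duhamel term of the pair $(h_-,q_-)$. By \eqref{low}, the majorant $(W_1-W_2)^*$, taken below $h_-$, has $X_T$ norm $\lesssim\eta\beta$. Integrating $W_j'$ along the same segments gives
\[
(\mathcal Tw_1-\mathcal Tw_2)^*\lesssim(W_1-W_2)^*+\beta(W_1^\sharp+W_2^\sharp).
\]
By \eqref{selfmap}, the right side has $X_T$ norm $\lesssim\eta\beta$. For small $\eta$, therefore, $\mathcal T$ has a unique fixed point in each $\mathcal B_\epsilon$. Taking $\epsilon=2C_0\lambda_t$ on $(0,t]$ gives \eqref{bound}.

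\medskip\noindent\textbf{Step 3: fixed points and solutions.}
For the fixed point, let $F_0=\K_{h_0}\xi_0$ and
\[
F(t)=S(t)F_0-\int_0^tS(t-s)K(s)\,ds.
\]
Then $F'=W$. At great depth, the identity $F(t_2)-F(t_1)=\int_{t_1}^{t_2}(F''-K)\,dt$ holds coefficient by coefficient. By analytic continuation it holds in $\bigcap_{t_1\le t\le t_2}\Omega(t)$. So \eqref{eqF} is satisfied, and its terms are continuous up to the interface. The source in \eqref{eqh} is continuous, and locally in $\cC^{1/2}$, so $h$ is also a classical solution. By Lemma \ref{lem:reg}(a), the solution is smooth for $t>0$.

For $6\sqrt t\le d$, Lemma \ref{lem:heat} gives
\begin{equation}\label{data}
\sup_{\Omega^d}|F(t)-F_0|\le C_d\sqrt t\,\|\xi_0\|_{\BMO}+C\int_0^t\sup_{\Omega^d}|K(s)|\,ds.
\end{equation}
The last integrand is integrable by \eqref{L1}, so the data are attained.

Conversely, take a solution with $\tn w_T\le\eta$. Its interface is the one given by Lemma \ref{lem:h}. The coefficients of $F$ satisfy $c_n'+n^2c_n=-K_n$, where the coefficients $K_n$ of $K$ lie in $L^1(0,T)$ by \eqref{L1}. Integrating these equations gives \eqref{mild}, so $w$ is the fixed point.
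\end{proof}

Let $\xi_0\in\VMO$. For every smooth $\chi$, Lemma \ref{lem:free} gives
\begin{equation}\label{vmo}
\lambda_T\lesssim\|\xi_0-\chi\|_{\BMO}+T^{3/10}\|\chi'\|_{L^\infty}+gT.
\end{equation}
Hence $\lambda_T\to0$ as $T\to0$. This proves the existence in Theorem \ref{thm1}, and the uniqueness for short times.

Any solution restarted at a positive time has $\tn w_t=O(\sqrt t)$. So uniqueness propagates as long as the slope is less than one. By \eqref{vmo} with $\chi=\xi(t)$, \emph{a solution can be continued as long as $\|\xi_x\|_{L^\infty}$ stays bounded and $\|h_x\|_{L^\infty}$ stays below a constant less than one.}

\subsection{The energy functional}
The next estimate remains uniform when the slope approaches one.

\begin{lemma}\label{lem:energy}
For a smooth solution, let $\rho=e^{-p^2/4}$ and
\[
\cE=\|p\|_{H^m}^2+\sum_{j=0}^m\int_\T\rho\,|D^jw|^2dx.
\]
Assume that $m\ge3$ and $|p|\le1$, or that $m=2$ and $|p|\le L_1$. Then
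\[
\frac{d\cE}{dt}+\|p_x\|_{H^m}^2+\frac12\int_\T\rho\Re a\,|\partial_xD^mw|^2dx\le\cP(\cE).
\]
The function $\cP$ depends only on $m$ and $g$, and on $L$ when $m=2$.
\end{lemma}

\begin{proof}
The product rules in one dimension give $\|w\|_{H^m}\le\cP(\cE)$. From \eqref{eqh},
\[
\frac d{dt}\|p\|_{H^m}^2+\|p_x\|_{H^m}^2\le\|Z_xw\|_{H^m}^2\le\cP(\cE).
\]

The pressure $P=\Re K-\frac12|W|^2-gy$ vanishes on $\Gamma(t)$ and satisfies
\[
\Delta P=-2|W'|^2,\qquad K'=\overline WW'+P_x-iP_y-ig.
\]
Applied to $W$, estimate (E3) bounds $W'$ near the interface in $H^{m-1/2}$, which is an algebra. Applied to $P$, it then gives $\|\nabla P\circ Z\|_{H^m}\le\cP(\cE)$. The derivative of \eqref{eqF}, restricted to the interface, is
\begin{equation}\label{eqw}
(\partial_t-ih_tD-D^2)w+\bar w\,Dw=-(P_x-iP_y-ig)\circ Z.
\end{equation}
The operator $D$ commutes with $\partial_t-ih_tD$. Also, $ih_t-\bar w=ip_x-Z_x\Re w$ by \eqref{eqh}. Hence $\varphi=D^jw$, for $j\le m$, solves
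\[
\varphi_t=(a\varphi_x)_x+b\varphi_x+R,\qquad b=ip_x(Z_x^{-3}+Z_x^{-1})-\Re w.
\]
Here $R$ is the sum of $-[D^j,\bar w]Dw$ and $D^j$ of the right side of \eqref{eqw}. So $\|R\|_{L^2}\le\cP(\cE)$. With $\beta=\rho b-\rho_xa$, integration by parts gives
\[
\frac d{dt}\int\rho|\varphi|^2+2\int\rho\Re a\,|\varphi_x|^2=\int(\rho_t-\Re\beta_x)|\varphi|^2-2\int\Im\beta\,\Im(\bar\varphi\varphi_x)+2\Re\int\rho\bar\varphi R.
\]
The weight was chosen so that
\[
\Im\beta=\rho p_x\left(\frac{1-3p^2}{(1+p^2)^3}+\frac1{1+p^2}-\frac{p^2}{(1+p^2)^2}\right)=\frac{2\rho p_x}{1+p^2}\Re a.
\]
The middle term on the right is therefore at most $\int\rho\Re a\,|\varphi_x|^2+4\int p_x^2|\varphi|^2$.

Finally, $\|\rho_t-\Re\beta_x\|_{H^{m-2}}\le\cP(\cE)$. For $m\ge3$ this is a bound in $L^\infty$, and we are done. For $m=2$ we use $\|\varphi\|_{L^4}^2\le C\|\varphi\|_{L^2}^{3/2}\|\varphi\|_{H^1}^{1/2}$, and absorb $\varphi_x$ by means of $\Re a\ge c(L)>0$.
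\end{proof}

\subsection{Stability and regularity}
\emph{Proof of (i).} Choose $L$ to bound all the initial slopes. By \eqref{vmo}, $\sup_n\lambda^n_T\to0$ as $T\to0$. So the solutions exist on a common interval. By \eqref{bound}, \eqref{L1} and \eqref{data}, they attain their data uniformly in $n$. By Lemma \ref{lem:reg}(a), they are precompact in $C^\infty$ for $t>0$.

The harmonic extensions of $\xi_0^n$ converge locally uniformly to that of $\xi_0$. This follows from the maximum principle for a fixed smooth boundary function, and then in general from the $L^2$ bound in (E1). Every limit point is thus a solution with data $(h_0,\xi_0)$. It has $\tn w_t\to0$ by Fatou's lemma, so uniqueness identifies it.

\medskip\noindent\emph{Proof of (ii).} For smooth data, $(\K_{h_0}\xi_0)'$ is bounded. Then $\lambda_t=O(\sqrt t)$ by Lemma \ref{lem:free}, so $w$ is bounded by \eqref{bound}. Lemma \ref{lem:reg}(b) gives smoothness up to $t=0$.

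We mollify data in $H^{m+1}$, which does not increase the slope. By (E3), $\cE(0)$ is uniformly bounded. Lemma \ref{lem:energy} then bounds $p$ and $w$ in $L^\infty H^m\cap L^2H^{m+1}$ on a fixed time interval. Using (i) to pass to the limit, we get $h,\xi\in L^\infty H^{m+1}\cap L^2H^{m+2}$. By \eqref{trace}, $h_t,\xi_t\in L^2H^m$. This gives continuity in $H^{m+1}$.

\medskip\noindent\emph{Proof of (iii).} Regard \eqref{trace} as a closed system for a real $h$ and a complex $f$, starting at a time $t_0>0$. Add $\ell h_x$ and $\ell f_x$ to the two right sides, where $\ell$ is a parameter. The new system is solved by $(h,f)(x+\ell(t-t_0),t)$. By (E2), it is defined by a real analytic map
\[
\{u\in\cC^{7/2}:u_t\in\cC^{3/2}\}\times\mathbb R\to\cC^{3/2}.
\]
The linearization at $\ell=0$ has a triangular principal part, with diagonal entries $\partial_t-\partial_x^2$ and $\partial_t-a\partial_x^2$. Its other terms are bounded from $C^{5/2}$ to $C^{3/2}$. By (P) and interpolation, it is invertible on a short time interval, whose length is locally uniform in $t_0$. By the analytic implicit function theorem, $(h,f)(x+\ell(t-t_0),t)$ is analytic in $\ell$ near $0$. This is analyticity in $x$ for $t>t_0$.\qed

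\section{Proof of Theorem \ref{thm2}: Global well-posedness for every viscosity}
Let $g_0=\max(1,\alpha_0^{-2})$, so that $g\le g_0$. In this section, constants may depend on $L$ and $g_0$. Put
\[
n(t)=\|\xi(t)\|_{\BMO}+g\|h(t)\|_{L^\infty}.
\]
In the normalized variables, \eqref{small} reads $n(0)\le\delta$.

\subsection{Estimates on a long time interval}
We use Proposition \ref{prop:local} with $L_1$ in place of $L$, and with $T=\eta/g_0$. Suppose that at a time $s$ the slope is at most $L_1$ and $n(s)$ is small. By Lemmas \ref{lem:h} and \ref{lem:free} and by \eqref{bound}, the solution exists on $(s,s+T]$, and
\[
\sqrt{t-s}\,\|w(t)\|_{L^\infty}+\|h(t)-e^{(t-s)\partial_x^2}h(s)\|_{W^{1,\infty}}\le Cn(s).
\]
In particular $n(s+T/2)\le Cn(s)$, and the slope increases by at most $Cn(s)$.

Fix $t_0\ge1$, and apply this at $s=0,T/2,T,\dots$. If $\delta$ is small in terms of $t_0$, the solution exists on $(0,t_0]$ with slope at most $L_1$. It satisfies
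\begin{equation}\label{long}
\|w(t)\|_{L^\infty}+\|h(t)-e^{t\partial_x^2}h_0\|_{W^{1,\infty}}\le C(t_0)\delta,\qquad T/2\le t\le t_0.
\end{equation}
Let $U=(h,\xi-\frac1{2\pi}\int_\T\xi)$ and $E(t)=\|U(t)\|_{H^1}$. Since $h_0$ has zero mean,
\begin{equation}\label{Et0}
E(t_0)\le Ce^{-t_0}+C(t_0)\delta.
\end{equation}

\subsection{Closing the estimates}
We take the real part of the equation for $f=(\K_h\xi)\circ Z$ in \eqref{trace} and subtract its mean. With $\Lambda=|\partial_x|$, the system becomes
\[
U_t=\cA U+R(U),\qquad\cA=\begin{pmatrix}\partial_x^2&\Lambda\\-g&\partial_x^2\end{pmatrix}.
\]
By (E2), $R$ is real analytic from $C^{r+2}$ to $C^r$ for non-integer $r>0$, and it vanishes to second order at $0$. On the Fourier mode $j\ne0$, with $\omega_j=\sqrt{g|j|}$,
\[
e^{t\cA}=e^{-j^2t}\begin{pmatrix}\cos\omega_jt&|j|\,\omega_j^{-1}\sin\omega_jt\\-g\,\omega_j^{-1}\sin\omega_jt&\cos\omega_jt\end{pmatrix}.
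\]
On functions in $H^m$ with zero mean, the norm of $e^{t\cA}$ is thus at most $Ce^{-3t/4}$, uniformly in $g\le g_0$. It is also at most $C(g)e^{-t}$.

Suppose that
\begin{equation}\label{boot}
|p|\le L_1\quad\text{and}\quad|w|\le1\qquad\text{on }[t_0-T/2,t_1].
\end{equation}
By \eqref{long}, this holds with $t_1=t_0$ if $\delta$ is small. Lemma \ref{lem:reg}(a) bounds $U$ in every $H^m$ on $[t_0,t_1]$, independently of $t_0$ and $t_1$. Interpolation gives
\begin{equation}\label{interp}
\|U\|_{H^{m+4}}\le C_mE^{3/4},\qquad\text{and hence}\qquad\|R(U)\|_{H^m}\le C_mE^{3/2}.
\end{equation}
By Duhamel's formula, $J(t)=\sup_{t_0\le s\le t}e^{3(s-t_0)/4}E(s)$ satisfies $J\le CE(t_0)+CJ^{3/2}$.

So there is $E_*>0$, depending only on $L$ and $g_0$, such that $E(t_0)\le E_*$ implies $J\le2CE(t_0)$. After decreasing $E_*$, \eqref{interp} gives $|p|+|w|\le1/4$ on $[t_0,t_1]$, which improves \eqref{boot}. By \eqref{Et0}, we obtain $E(t_0)\le E_*$ by choosing first $t_0$ large and then $\delta$ small. The continuation criterion after \eqref{vmo} now shows that the solution is global.

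Moreover, \eqref{interp} gives $\|R(U)\|_{H^m}\le C_me^{-9t/8}$. A second use of Duhamel's formula gives $\|U(t)\|_{H^m}\le C(m,g)e^{-t}$ for $t\ge t_0$. Earlier positive times are covered by Lemma \ref{lem:reg}(a). In the original time variable, this is the stated decay.

\subsection{The strip of analyticity}
Analyticity for $t>0$ follows from Theorem \ref{thm1}(iii). Fix $\mu\in(0,1)$, and let $\ell\in\mathbb C$ with $|\ell|\le\mu$. On functions with zero mean, the eigenvalues $-j^2+ij\ell\pm i\omega_j$ of $\cA+\ell\partial_x$ have real part at most $\mu-1$. Consider $U_t=(\cA+\ell\partial_x)U+\phi$ on $(t_2,\infty)$, with smooth initial data. The Fourier formula gives a uniform $H^1$ bound for $U$. Then (P) and interpolation show that this problem is boundedly solvable from $\cC^{3/2}$ to $\cC^{7/2}$, uniformly in $\ell$.

The map $R$ extends holomorphically to small complex $U$. If $t_2$ is large, the contraction principle therefore gives a unique small solution of
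\[
\partial_tU_\ell=(\cA+\ell\partial_x)U_\ell+R(U_\ell),\qquad U_\ell(t_2)=U(t_2).
\]
It is holomorphic in $|\ell|<\mu$. For real $\ell$ it equals $U(x+\ell(t-t_2),t)$. So $U(t)$ extends to $|\Im x|<\mu(t-t_2)$. Since $\mu<1$ is arbitrary, the theorem follows.\qed

\section{Proof of Theorem \ref{thm3}: Sharpness of the slope condition}
\subsection{Nonexistence above slope one}
Take nondegenerate intervals $I'\subset I$ as in Lemma \ref{lem:reg}(c). A solution with bounded velocity satisfies $|h|+|p|+|w|+g\le N$ on $(0,1/N]$ for some integer $N$. We saw in that lemma that $\xi(t)\to\xi_0$ uniformly. Letting $t\to0$ in its bounds gives
\begin{equation}\label{rigid}
\|\xi_0'\|_{C^j(I')}\le C(j,N,h_0,I,I')\qquad\text{for all }j.
\end{equation}
So $\xi_0$ is smooth on $\{|h_0'|>1\}$.

For fixed $N$, the smooth functions satisfying \eqref{rigid} form a closed subset of $C^\infty(\T)$. This subset has empty interior. Indeed, every nonempty open set contains all the smooth functions in a ball of some $C^j$ norm, and their derivatives are unbounded in $C^j(I')$. The union of these subsets over $N$ is meagre, which proves (i).

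\subsection{Reaching slope one in finite time}
For $0<\delta\le1/2$, take
\[
h_0=(1-\delta)\sin x,\qquad\xi_0=\Re\big(i\,\K_{h_0}(3\cos x)\big)\circ Z_{h_0}.
\]
These data are bounded in every Sobolev space, uniformly in $\delta$. Since $\Im f(x,0)=3\cos x+\text{const}$, equation \eqref{trace} gives
\[
p(0,0)=1-\delta,\qquad p_t(0,0)=-(1-\delta)+3\ge2.
\]
Let $[0,T^*)$ be the maximal interval on which the smooth solution exists with slope less than one. We apply Lemma \ref{lem:energy} with $m=5$. It gives $t_1>0$, and a bound for $p$ and $w$ in $H^5$ on $[0,\min(t_1,T^*))$, both independent of $\delta$.

By \eqref{eqh} and \eqref{eqw}, $p_t$ and $w_t$ are then bounded in $H^3$. So $p_{tt}$ is bounded in $H^1$. After decreasing $t_1$, independently of $\delta$, we obtain
\[
p(0,t)\ge1-\delta+t,\qquad0\le t<\min(t_1,T^*).
\]
Choose $\delta<t_1$. Then $T^*\le\delta$, and $(h,\xi)$ is bounded in $H^6$ on $[0,T^*)$. Since $p_t$ is bounded, $\|p(t)\|_{L^\infty}$ has a limit as $t\to T^*$. By the continuation criterion, this limit is one.\qed

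\appendix
\section{Functional spaces}\label{app:spaces}
We use the seminorm $\|\xi\|_{\BMO}=\sup_I|I|^{-1}\int_I|\xi-\xi_I|$, where $\xi_I$ is the mean over the interval $I$. The space $\VMO$ is the closure of $C^\infty(\T)$ in $\BMO$. For functions on $\T\times(0,\infty)$, let
\[
\|u\|_Y=\sup_{x,t}t|u(x,t)|+\sup_{x,r}\frac1r\int_0^{r^2}\!\!\int_{x-r}^{x+r}|u|\,dx'dt,\qquad\|u\|_X=\|u^2\|_Y^{1/2}.
\]
Functions on $(0,T]$ are extended by zero, and the subscript $T$ means restriction to $(0,T]$. Directly from the definitions,
\begin{equation}\label{XY}
\|uv\|_Y\le\|u\|_X\|v\|_X,\qquad\|\sqrt t\,u\|_X\le\|u\|_Y,\qquad\|1\|_{Y_T}\le3T.
\end{equation}
The local majorants and the solution norm are
\[
u^*(x,t)=\sup_{|x'-x|\le\sqrt t}|u(x',t)|,\qquad u^\sharp(x,t)=\|u(x+\sqrt t\,\cdot\,,t)\|_{C^{3/2}([-1,1])},\qquad\tn u_T=\|u^\sharp\|_{X_T}.
\]
The kernels $k_r(x)=r^{-1}(1+|x|/r)^{-6/5}$ satisfy
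\begin{equation}\label{kernel}
k_r(x+x')\le(1+|x'|/r)^{6/5}k_r(x),\qquad|k_r'|\lesssim r^{-1}k_r.
\end{equation}
If $x-x_1$ and $x_2-x$ lie in $[\sqrt t/4,\sqrt t/2]$, then $u^\sharp(x,t)\lesssim u^\sharp(x_1,t)+u^\sharp(x_2,t)$. Averaging over $x_1$ and $x_2$ gives
\begin{equation}\label{self}
u^\sharp(\cdot,t)\lesssim k_{\sqrt t}*u^\sharp(t).
\end{equation}

\begin{lemma}\label{lem:shift}
For $\sigma>0$, the functions $u(x,\sigma t)$ and $(k_{\sqrt t}*u(\sigma t))(x)$ have $Y$ norm $\lesssim\sigma^{-1}\log(2+\sigma)\|u\|_Y$. Moreover, $\|k_{\sqrt t}*u(t)\|_X\lesssim\|u\|_X$.
\end{lemma}

\begin{proof}
For $v\in\mathbb R$, let $\tilde u(x,t)=u(x-v\sqrt t,\sigma t)$. Clearly $t|\tilde u|\le\sigma^{-1}\|u\|_Y$. Consider the integral of $|\tilde u|$ over a box of size $r$, and put $r_0=r/(1+|v|+\sqrt\sigma)$.

The change of variables maps the part $t\le r_0^2$ into two boxes of size $r$. So this part contributes at most $2r\sigma^{-1}\|u\|_Y$. By the pointwise bound, the part $t\ge r_0^2$ contributes at most $4r\sigma^{-1}\log(r/r_0)\|u\|_Y$. Hence
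\[
\|\tilde u\|_Y\lesssim\sigma^{-1}\log(2+|v|+\sigma)\|u\|_Y.
\]
The claims in $Y$ follow by taking $v=0$, and by integrating against $k_1(v)\,dv$. For the claim in $X$, apply the last bound to $u^2$ and use Minkowski's inequality.
\end{proof}

\section{Elliptic and parabolic estimates}\label{app:ell}
The map $z\mapsto e^{-iz}$ turns $\Omega_h$ into a bounded starlike Lipschitz domain, and sends $-i\infty$ to the origin. We use the following classical facts.

\begin{enumerate}
\item[(E1)] (Dahlberg \cite{Da}; Fabes \& Neri \cite{FN}; see also \cite{DKP}.) Let $\|h'\|_{L^\infty}\le1$. The harmonic measure seen from $-i\infty$ has a density that is uniformly bounded in $L^2(\T)$. For $\xi\in\BMO$ and $G=(\K_h\xi)'$,
\[
\int_0^r\!\!\int_{x-r}^{x+r}d\,|G(Z_h(x')-id)|^2\,\mathrm dx'\,\mathrm dd\le Cr\|\xi\|_{\BMO}^2,\qquad0<r\le2.
\]
By the mean value property, $|G|\le Cd^{-1}\|\xi\|_{\BMO}$ at depth $d\le1$.

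\item[(E2)] (Schauder theory \cite{GT}; the theorems of Kellogg and M.~Riesz \cite{GM}.) Let $r>0$ be a non-integer and let $K=\K_hq$. Suppose that $q\in C^r$ and $h\in C^{\max(r,3/2)}$ on an interval. Then $K$ is $C^r$ up to the boundary over any smaller interval. Modulo constants, its norm there is at most $C(\|q\|_{C^r}+\sup|\Re K|)$, where the supremum is local and $C$ depends on the norm of $h$.

If $h\in C^{3/2}(\T)$, the map $q\mapsto K\circ Z_h$ is bounded on $L^8(\T)$. For $r>1$, the map $(h,q)\mapsto K\circ Z_h$ is real analytic from $C^r\times C^r$ to $C^r$. This last fact follows by pulling back to a fixed domain, since the inversion of operators is analytic.

\item[(E3)] (See \cite[Section 3]{ABZ}.) Let $m\ge2$ and $1\le j\le m$. Let $\Sigma_d$ be the set of points of depth less than $d$ in $\Omega_h$. For fixed $d<d'$,
\begin{multline*}
\|\nabla u\|_{H^{j+1/2}(\Sigma_d)}+\|\nabla u\circ Z_h\|_{H^j}\\
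\le\cP(\|h\|_{H^{m+1}})\big(\|u\circ Z_h\|_{H^{j+1}}+\|\Delta u\|_{H^{j-1/2}(\Sigma_{d'})}+\|u\|_{L^\infty(\Sigma_{d'})}\big).
\end{multline*}

\item[(P)] (Parabolic systems; see \cite[Chapter VII]{LSU} and \cite{DZ}.) Let $a$ be complex and H\"older continuous on $I\times[0,T]$, with $\Re a\ge c>0$. Let $u$ be a bounded classical solution of $u_t-au_{xx}=\phi$. The following estimates hold on $I'\times(t_0,T)$, where $t_0>0$ and either $I'\Subset I$ or $I'=I=\T$.

First, $\|\phi\|_{L^8}+\|u\|_{L^\infty}$ controls $u_t$ and $u_{xx}$ in $L^8$. It therefore controls the H\"older norm of $u_x$, with exponents $1/2$ in $x$ and $1/4$ in $t$. Second, if $a\in\cC^r$ for a non-integer $r>0$, then $\|\phi\|_{\cC^r}+\|u\|_{L^\infty}$ controls $\|u\|_{\cC^{r+2}}$. If $u$ is continuous up to $t=0$ and $u(0)$ is smooth, one may take $t_0=0$, after adding a norm of $u(0)$ to the bounds.
\end{enumerate}

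It remains to prove the pointwise estimate for $\K_h$. Let $\|h'\|_{L^\infty}\le1$ and $\zeta\in\partial\Omega_h$. Then $|\arg(i(z-\zeta))|\le3\pi/4$ on $\Omega_h$. Since $\frac35\cdot\frac{3\pi}4<\frac\pi2$, we obtain the positive harmonic barriers
\begin{equation}\label{barrier}
\Re\big(i(z-\zeta)\big)^{\pm3/5}\approx|z-\zeta|^{\pm3/5}\qquad\text{in }\Omega_h.
\end{equation}

\begin{lemma}\label{lem:hm}
Let $\|h'\|_{L^\infty}\le1$, let $q$ be continuous, and let $K=\K_hq$. For $r>0$, put $q_r(x)=\sup_{|x'-x|\le r}|q(x')|$. If $z=x+iy$ has depth $d>0$ and $R=d+r$, then
\[
|\Re K(z)|+d\,|K'(z)|\lesssim(R/r)^{2/5}(k_R*q_r)(x).
\]
\end{lemma}

\begin{proof}
Regard $\Omega_h$ as an unbounded plane domain. Let $\omega(z,x')$ be the harmonic measure at $z$ of the boundary arc over $[x'-r,x'+r]$. The barrier with the negative exponent gives
\[
\omega(z,x')\lesssim\min\{1,(r/|z-Z_h(x')|)^{3/5}\}\lesssim(r/R)^{3/5}.
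\]
Suppose that $\ell=|x-x'|\ge4R$, and consider the disc of radius $\ell/2$ about $Z_h(x)$. In this disc, $\omega(\cdot,x')$ is $\lesssim(r/\ell)^{3/5}$ and vanishes on $\partial\Omega_h$. The barrier with the positive exponent gives $\omega(z,x')\lesssim(r/\ell)^{3/5}(d/\ell)^{3/5}$. So, for all $x'$,
\[
\omega(z,x')\lesssim(rR)^{3/5}(R+|x-x'|)^{-6/5}.
\]
The value of $|q|$ at any point is at most the mean of $q_r$ over the interval of radius $r$ about that point. Hence
\[
|\Re K(z)|\le\frac1{2r}\int_{\mathbb R}\omega(z,x')\,q_r(x')\,dx'\lesssim(R/r)^{2/5}(k_R*q_r)(x).
\]
The bound for $K'$ follows from the interior gradient estimate on the disc of radius $d/2$ about $z$, together with \eqref{kernel}.
\end{proof}

\begin{thebibliography}{99}\footnotesize
\bibitem{ABZ} T.~Alazard, N.~Burq and C.~Zuily. On the Cauchy problem for gravity water waves. \emph{Invent. Math.} 198 (2014), 71--163.
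\bibitem{ABN} D.~M. Ambrose, J.~L. Bona and D.~P. Nicholls. Well-posedness of a model for water waves with viscosity. \emph{Discrete Contin. Dyn. Syst. Ser. B} 17 (2012), 1113--1137.
\bibitem{An} S.~B. Angenent. Nonlinear analytic semiflows. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 91--107.
\bibitem{AF} P.~Auscher and D.~Frey. On well-posedness of parabolic equations of Navier--Stokes type with $BMO^{-1}$ data. arXiv:1412.8407.
\bibitem{Bae} H.~Bae. The viscous potential free surface flows in a moving domain of infinite depth without surface tension. CSCAMM preprint CS-12-02, University of Maryland.
\bibitem{CCFGL} \'A.~Castro, D.~C\'ordoba, C.~Fefferman, F.~Gancedo and M.~L\'opez-Fern\'andez. Rayleigh--Taylor breakdown for the Muskat problem with applications to water waves. \emph{Ann. of Math.} 175 (2012), 909--948.
\bibitem{CM} R.~R. Coifman and Y.~Meyer. Fourier analysis of multilinear convolutions, Calder\'on's theorem, and analysis on Lipschitz curves. In \emph{Euclidean Harmonic Analysis}, Lecture Notes in Math. 779, Springer, 1980.
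\bibitem{Da} B.~E.~J. Dahlberg. Estimates of harmonic measure. \emph{Arch. Rational Mech. Anal.} 65 (1977), 275--288.
\bibitem{DDZ} F.~Dias, A.~I. Dyachenko and V.~E. Zakharov. Theory of weakly damped free-surface flows: a new formulation based on potential flow solutions. \emph{Phys. Lett. A} 372 (2008), 1297--1302.
\bibitem{DKP} M.~Dindo\v s, C.~Kenig and J.~Pipher. BMO solvability and the $A_\infty$ condition for elliptic operators. \emph{J. Geom. Anal.} 21 (2011), 78--95.
\bibitem{DZ} H.~Dong and H.~Zhang. Schauder estimates for higher-order parabolic systems with time irregular coefficients. \emph{Calc. Var. Partial Differential Equations} 54 (2015), 47--74.
\bibitem{FN} E.~B. Fabes and U.~Neri. Dirichlet problem in Lipschitz domains with BMO data. \emph{Proc. Amer. Math. Soc.} 78 (1980), 33--39.
\bibitem{GM} J.~B. Garnett and D.~E. Marshall. \emph{Harmonic Measure}. Cambridge University Press, 2005.
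\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.
\bibitem{GS19} R.~Granero-Belinch\'on and S.~Scrobogna. Models for damped water waves. arXiv:1905.07751.
\bibitem{GS} R.~Granero-Belinch\'on and S.~Scrobogna. Well-posedness of the water-wave with viscosity problem. \emph{J. Differential Equations} 276 (2021), 96--148. arXiv:2003.11454.
\bibitem{GS21} R.~Granero-Belinch\'on and S.~Scrobogna. Global well-posedness and decay for viscous water wave models. arXiv:2012.11966.
\bibitem{HO} N.~Hayashi and T.~Ozawa. Remarks on nonlinear Schr\"odinger equations in one space dimension. \emph{Differential Integral Equations} 7 (1994), 453--461.
\bibitem{KL} H.~Koch and T.~Lamm. Geometric flows with rough initial data. \emph{Asian J. Math.} 16 (2012), 209--235.
\bibitem{KT} H.~Koch and D.~Tataru. Well-posedness for the Navier--Stokes equations. \emph{Adv. Math.} 157 (2001), 22--35.
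\bibitem{LSU} O.~A. Lady\v zenskaja, V.~A. Solonnikov and N.~N. Ural'ceva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.
\bibitem{Le} G.~Lebeau. R\'egularit\'e du probl\`eme de Kelvin--Helmholtz pour l'\'equation d'Euler 2d. \emph{ESAIM Control Optim. Calc. Var.} 8 (2002), 801--825.
\bibitem{MRR} P.~Martin, L.~Rosier and P.~Rouchon. On the reachable states for the boundary control of the heat equation. \emph{Appl. Math. Res. Express} 2016, 181--216.
\bibitem{NN} M.~Ngom and D.~P. Nicholls. Well-posedness and analyticity of solutions to a water wave problem with viscosity. \emph{J. Differential Equations} 265 (2018), 5031--5065.
\end{thebibliography}
\end{document}
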